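\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\bul}{\smallskip\noindent$\bullet$\ }

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Landau damping by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Mouhot--Villani theorem on nonlinear Landau damping
in analytic regularity. In a weighted supremum norm on the Fourier transform,
taken over all times at once, the Vlasov nonlinearity is a bounded bilinear map.
The solution, its decay and its dependence on the data then come from one
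application of the Banach fixed point theorem. The proof covers all dimensions,
Coulomb and Newton interactions, and arbitrarily small losses of analyticity. We
also show by counterexamples that two points in the original statement have to
be amended.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf Keywords.} Landau damping; Vlasov--Poisson equation; plasma
echoes; fixed point.

\noindent{\bf AMS Subject Classification.} 35Q83 (35B35, 35B40, 82D10).

\bigskip

Mouhot and Villani \cite{MV} proved that small analytic perturbations of a
linearly stable homogeneous plasma are damped exponentially fast. Their argument
has since been shortened several times. The later proofs treat the equation as a
quasilinear problem: a solution is provided by a local theory, and a continuity
argument propagates coupled estimates on the distribution and on the field.

The purpose of this paper is to show that, in analytic regularity, the problem
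is semilinear and global in time from the start. With the right norm it takes
the form $g=g_{\rm lin}+Q(g,g)$, where $Q$ is a bounded bilinear map on a single
Banach space.

Section \ref{sec:intro} reviews earlier work, and Section \ref{sec:main} states
the theorem. The core of the proof occupies Sections \ref{sec:norm} to
\ref{sec:iter}: we define the norm, prove the bilinear estimate, invert the
linear part, and iterate. In Section \ref{sec:conv} the conclusions are read off
from the fixed point. Section \ref{sec:cex} contains the counterexamples, on
which the proof does not depend. Uniqueness among all classical solutions is
checked in the Appendix.

\section{Introduction}\label{sec:intro}

\subsection{The problem}

Landau \cite{Landau} found that the force decays in the Vlasov equation
linearized around a Maxwellian. The same holds around analytic profiles which
satisfy a stability condition going back to Penrose \cite{Penrose}. The reason
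is phase mixing: free transport moves the Fourier mode $(k,\eta)$ to
$(k,\eta-kt)$, while the force only sees $\eta=0$.

The nonlinear term brings two difficulties. It contains a velocity derivative,
which grows with time. It also produces \emph{echoes}: the force carried by a
mode $\ell$ at time $s$ excites the mode $k$ at a later time $t$ such that
$kt\simeq\ell s$, with a strength which grows with $t$.

\subsection{Previous mathematical results}\label{sub:previous}

Some damped nonlinear solutions were constructed by Caglioti and Maffei
\cite{CM} and by Hwang and Vel\'azquez \cite{HV}. The Cauchy problem was solved
in \cite{MV} with a Newton scheme and estimates on characteristics. Bedrossian,
Masmoudi and Mouhot \cite{BMM} replaced these tools by energy estimates with a
shrinking radius of regularity, and reached Gevrey classes. Grenier, Nguyen and
Rodnianski \cite{GNR} simplified that proof by estimating the density pointwise.
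Bedrossian's notes \cite{Bnotes} streamline it further, and are the basis of a
formalization for small backgrounds \cite{Blean}. The endpoint Gevrey class is
treated in \cite{IPWW}.

The shortest proof we know in the analytic case, and the closest to ours, is
Nguyen's \cite{Nguyen}. There the distribution is measured by weighted $L^1$
norms of its Fourier transform and of the $\eta$-derivatives up to order $d$.
These norms obey a differential inequality. Pointwise values are recovered by a
trace inequality and inserted, together with pointwise bounds on a Green
function, in an estimate for the field. A continuity argument closes the two
estimates. Nguyen also observed that analyticity allows interactions as singular
as a Dirac mass.

Supremum norms in Fourier variables with a Cauchy--Kowalevskaya loss were used
by Benedetto, Caglioti and Rossi \cite{BCR} for the Vlasov--HMF model, in which
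the force has only the modes $\pm1$. Particular solutions of Vlasov--Poisson
were built as convergent series of echoes in \cite{GNR2}. Solving a quadratic
equation by one bilinear estimate in a weighted Fourier supremum norm is
familiar for the Navier--Stokes equations; see \cite{LJS}.

\section{Main result}\label{sec:main}

\subsection{Modelling}

Let $d\ge1$, $L>0$ and $\T^d_L=\R^d/(L\Z)^d$. We consider
\begin{equation}\label{vlasov}
\pa_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=-\nabla W*\rho,\qquad
\rho=\int_{\R^d}f\,dv,
\end{equation}
on $\T^d_L\times\R^d$. The pair potential $W$ is real and even; evenness serves
only to reverse time. A \emph{classical solution} is a $C^1$ function $f$,
integrable at each time, whose force is continuous in $(t,x)$ and which
satisfies \eqref{vlasov}.

For $k\in\Z^d$ and $\eta\in\R^d$ we write
\[
\hat\rho(k)=\int e^{-2i\pi k\cdot x/L}\rho\,dx,\qquad
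\tilde f(k,\eta)=\iint e^{-2i\pi(k\cdot x/L+\eta\cdot v)}f\,dx\,dv,
\]
and $\tilde f^0(\eta)=\int e^{-2i\pi\eta\cdot v}f^0\,dv$ for a function of $v$
alone. The spatial average is $\av f=L^{-d}\int f\,dx$. We shall use the norms
\[
\|f\|_{\lambda,\mu}=\sup_{k,\eta}e^{2\pi(\lambda|\eta|+\mu|k|/L)}
|\tilde f(k,\eta)|,\qquad
\|\psi\|_{C^r_\sigma}=\max_{|j|\le r}\,\sup_v\,(1+|v|)^\sigma|\pa^j\psi(v)|.
\]

\subsection{Linear damping}

The background $f^0=f^0(v)\ge0$ is assumed to satisfy
\begin{equation}\label{f0}
|\tilde f^0(\eta)|\le C_0\,e^{-2\pi\lambda|\eta|},\qquad
\sum_{j\in\N^d}\frac{\lambda^{|j|}}{j!}\|\pa^jf^0\|_{L^1}\le C_0
\end{equation}
for some $\lambda,C_0>0$, where $\N=\{0,1,\dots\}$. For $k\ne0$, $u\ge0$ and
$\Re z<\lambda$, let
\begin{equation}\label{K}
K_k(u)=-4\pi^2\,\hat W(k)\,u\,\tilde f^0\Bigl(u\frac{k}{|k|}\Bigr),\qquad
\cL(z,k)=\int_0^\infty e^{2\pi zu}K_k(u)\,du.
\end{equation}
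This is the function $\cL$ of \cite{MV}, up to conjugation of $z$ and the
substitution $u=|k|t/L$. The stability condition is that, for some $\kappa>0$,
\begin{equation}\tag{\bf L}
|1-\cL(z,k)|\ge\kappa\qquad\text{for all $k\ne0$ and $\Re z<\lambda$.}
\end{equation}

\subsection{Nonlinear damping}

The following is \cite[Theorem 2.6]{MV}, with the two amendments explained in
Subsection \ref{sub:comments}.

\begin{Thm}[Nonlinear Landau damping]\label{thm}
Assume \eqref{f0}, {\bf (L)}, and
\begin{equation}\label{W}
|\hat W(k)|\le C_W|k|^{-1-\gamma}\quad(k\ne0),\qquad\gamma\ge1.
\end{equation}
Let $0<\lambda'<\lambda$, $0<\mu'<\mu$ and $\beta>0$. There are
$\varepsilon,C>0$, depending only on $d$, $L$, $C_W$, $C_0$, $\kappa$,
$\lambda$, $\lambda'$, $\mu$, $\mu'$, with the following property. If
\begin{equation}\label{small}
\delta:=\|f_i-f^0\|_{\lambda,\mu}+\iint|f_i-f^0|\,e^{\beta|v|}\,dx\,dv
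\le\varepsilon,
\end{equation}
then \eqref{vlasov} has a unique classical solution with $f(0)=f_i$, defined for
all $t\in\R$, and
\begin{equation}\label{orb}
\sup_{t\in\R}\,\bigl\|f(t,x+vt,v)-f^0(v)\bigr\|_{\lambda',\mu'}\le C\delta.
\end{equation}
Moreover there are profiles $f_{\pm\infty}(v)$, depending continuously on $f_i$
and $W$, such that
\begin{equation}\label{limit}
|\tilde f_{\pm\infty}(\eta)-\tilde f^0(\eta)|\le C\delta\,e^{-2\pi\lambda'|\eta|},
\end{equation}
and, as $t\to\pm\infty$, for every $(k,\eta)$ and every $r\in\N$,
\begin{align}
\bigl|L^{-d}\tilde f(t,k,\eta)-\tilde f_{\pm\infty}(\eta)1_{k=0}\bigr|
&=O\bigl(e^{-2\pi\lambda'|t|/L}\bigr),\label{weak}\\
\|\rho(t)-\rho_\infty\|_{C^r}+\|F(t)\|_{C^r}
&=O\bigl(e^{-2\pi\lambda'|t|/L}\bigr),\label{force}\\
\|\av f(t)-f_{\pm\infty}\|_{C^r_\sigma}
&=O\bigl(e^{-2\pi\lambda'|t|/L}\bigr).\label{average}
\end{align}
Here $\rho_\infty=L^{-d}\iint f_i$. Estimate \eqref{average} always holds for
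$\sigma=0$, and it holds for every $\sigma>0$ if $f^0$ has finite moments of all
orders.
\end{Thm}

\subsection{Comments}\label{sub:comments}
The statement printed in \cite{MV} differs from ours at two places. At both it
is false if taken literally.

\bul In \cite{MV}, condition {\bf (L)} is written only for $0\le\Re z<\lambda$.
This does not exclude growing modes, that is, roots of $\cL=1$ with $\Re z<0$.
If there is no such root, the condition on the strip implies {\bf (L)} with the
same $\kappa$: apply the maximum principle to $1/(1-\cL)$, which tends to $1$ at
infinity in $\{\Re z\le0\}$. If there is one, the conclusion fails (Proposition
\ref{prop:cex1}). So nothing is lost by imposing {\bf (L)} on the half-plane, as
is usual in later work.

\bul In \cite{MV}, estimate \eqref{average} is asserted for all $\sigma>0$
without any moment assumption on $f^0$. Proposition \ref{prop:cex2} gives a
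counterexample. Our moment assumption covers Maxwellians and all the
exponentially localized backgrounds considered in \cite{MV}. Every other
conclusion is proved without it.

\smallskip
The proof also gives a little more than is stated.

\bul The solution is Lipschitz in $(f_i,W)$ and analytic in the amplitude of the
perturbation, uniformly in time (Proposition \ref{prop:fix}).

\bul Except for uniqueness, we only use that $\hat W$ is bounded, in agreement
with \cite{Nguyen}. On the other hand, the method does not reach Gevrey data.

\subsection{Main ingredients}

Several ideas are taken from earlier work. The comparison with free transport
and the use of Plancherel's identity for the Volterra equation are in \cite{MV}.
A shrinking radius with a polynomial correction is used in \cite{BMM}, and
belongs to the Cauchy--Kowalevskaya tradition \cite{Nirenberg}. The supremum
norm with extra time decay for the density, and the way in which the shrinking
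radius defeats echoes, come from \cite{GNR,Nguyen}.

The simplification comes from measuring the \emph{distribution} in a supremum
norm too. In the frame of free transport the nonlinearity only translates the
variable $\eta$, and the density is a value of the unknown. Hence no integration
in $\eta$, no $\eta$-derivative and no trace inequality is needed. The lost
derivative is recovered by integrating an exact derivative in time, and the
echoes are controlled by one triangle inequality. The resulting estimate holds
for arbitrary functions, not only for solutions. It therefore replaces the
energy or generator inequality, the local existence theory and the continuity
argument all at once. On the linear side, a weighted $L^2$ bound on the
resolvent is enough.

Apart from elementary analysis we use the Paley--Wiener theorem, and the Sobolev
and Gagliardo--Nirenberg inequalities on a cube. The last two serve only for the
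weights in \eqref{average} and for uniqueness.

\section{The analytic norm}\label{sec:norm}

Replacing $f$ by $f(Lt,Lx,v)$, $W$ by $L^dW(Lx)$ and $\mu,\mu'$ by
$\mu/L,\mu'/L$ leaves $\hat W$ and $\cL$ unchanged. So we assume $L=1$. The
function $f(-t,x,-v)$ solves \eqref{vlasov} with background $f^0(-v)$, for which
$\cL(z,k)$ becomes $\cL(z,-k)$. So we only consider $t\ge0$. In Sections
\ref{sec:norm} to \ref{sec:iter}, $C$ denotes constants depending only on the
parameters listed in Theorem \ref{thm}.

\subsection{The equation in Fourier variables}

Write $\xi=(k,\eta)$, and let
\[
g^0(\xi)=1_{k=0}\,\tilde f^0(\eta),\qquad g_i=\tilde f_i-g^0,\qquad
g(t,k,\eta)=\tilde f(t,k,\eta-kt)-g^0(k,\eta).
\]
Thus $g$ is the Fourier transform of $f(t,x+vt,v)-f^0(v)$. For $k\ne0$ the
density $\hat\rho(t,k)$ is the trace
\[
(\Gamma g)(t,k):=g(t,k,kt).
\]
Since $\hat F(\ell)=-2i\pi\ell\,\hat W(\ell)\hat\rho(\ell)$, the Fourier
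transform of \eqref{vlasov}, integrated in time, is
\begin{equation}\label{eq}
g=g_i+B(\Gamma g,g^0)+B(\Gamma g,g),
\end{equation}
where
\begin{equation}\label{B}
B(\phi,h)(t,k,\eta)=-4\pi^2\int_0^t\sum_{\ell\ne0}\hat W(\ell)\;
\ell\cdot(\eta-ks)\;\phi(s,\ell)\,h(s,k-\ell,\eta-\ell s)\,ds.
\end{equation}
We shall solve \eqref{eq}, and go back to \eqref{vlasov} in Section
\ref{sec:conv}.

\subsection{The weight}

Fix
\[
\lambda_1=\frac{\lambda+\lambda'}2,\qquad
b=\pi\min\{\lambda-\lambda_1,\ \mu-\mu'\},\qquad p=d+7,
\]
and set
\[
[\xi]=1+|k|+|\eta|,\qquad a(t)=\frac{b}{\sqrt{1+t}},\qquad
w_t(\xi)=[\xi]^p\,e^{2\pi(\lambda_1|\eta|+\mu'|k|)+a(t)[\xi]}.
\]
For continuous functions $h(t,\xi)$ and $\phi(t,k)$, with $t\ge0$, define
\begin{gather*}
\|h\|_Y=\sup_{t,\xi}\,w_t(\xi)|h(t,\xi)|,\qquad
\|\phi\|_Z=\sup_{t,\,k\ne0}\,(1+t)^2\,w_t(k,kt)|\phi(t,k)|,\\
\|h\|_X=\|h\|_Y+\|\Gamma h\|_Z.
\end{gather*}
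The continuous functions with $\|h\|_X<\infty$ form a complex Banach space $X$.

By the choice of $b$ we have
$[\xi]^2w_t(\xi)\le Ce^{2\pi(\lambda|\eta|+\mu|k|)}$. Also $1+t\le[(k,kt)]$ when
$k\ne0$. Hence $g_i$ and $g^0$, viewed as constant in time, satisfy
\begin{equation}\label{data}
\|g_i\|_X\le C\|f_i-f^0\|_{\lambda,\mu},\qquad\|g^0\|_X\le C.
\end{equation}

If $\xi=\xi_1+\xi_2$ then $[\xi]\le[\xi_1]+[\xi_2]\le2\max\{[\xi_1],[\xi_2]\}$.
Therefore, for $s\le t$,
\begin{equation}\label{product}
\frac{w_t(\xi)}{w_s(\xi_1)\,w_s(\xi_2)}\le\frac{2^p}{n^p}\,
e^{-(a(s)-a(t))[\xi]},\qquad n:=\min\{[\xi_1],[\xi_2]\}.
\end{equation}

\section{The bilinear estimate}\label{sec:bilinear}

This section contains all the nonlinear analysis.

\begin{Prop}[Bilinear estimate]\label{prop:bil}
Let $M=\sup_{\ell\ne0}|\hat W(\ell)|$. Then
\[
\|B(\phi,h)\|_X\le CM\,\|\phi\|_Z\,\|h\|_Y.
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:bil}]
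In \eqref{B}, let $\xi_1=(\ell,\ell s)$ and $\xi_2=(k-\ell,\eta-\ell s)$, so
that $\xi=\xi_1+\xi_2$. By \eqref{product},
\[
w_t(\xi)\,|B(\phi,h)(t,\xi)|\le CM\,\|\phi\|_Z\,\|h\|_Y\,I(t,\xi),
\]
where
\begin{equation}\label{I}
I(t,\xi)=\int_0^t\sum_{\ell\ne0}\frac{|\ell\cdot(\eta-ks)|}{(1+s)^2\,n^p}\,
e^{-(a(s)-a(t))[\xi]}\,ds.
\end{equation}
We have to bound $I(t,\xi)$, and also $(1+t)^2I(t,k,kt)$ for $k\ne0$. In both
cases the sum will be handled by
\begin{equation}\label{sum}
\sum_\ell n^{-d-1}\le\sum_\ell\Bigl((1+|\ell|)^{-d-1}+(1+|k-\ell|)^{-d-1}\Bigr)
\le C.
\end{equation}

\smallskip\noindent{\bf Step 1. The loss of a derivative.}
The identities
\[
\ell\cdot(\eta-ks)=\ell\cdot\eta-k\cdot(\ell s)
=k\cdot(\eta-\ell s)-(k-\ell)\cdot\eta
\]
show that $|\ell\cdot(\eta-ks)|\le[\xi]\,n$. Moreover
$(1+s)^{-2}\le-2a'(s)/b$. So, by \eqref{sum},
\[
I(t,\xi)\le C\int_0^t-a'(s)\,[\xi]\,e^{-(a(s)-a(t))[\xi]}\,ds
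=C\Bigl(1-e^{-(a(0)-a(t))[\xi]}\Bigr)\le C.
\]
This also shows that \eqref{B} converges absolutely, and $B(\phi,h)$ is
continuous by dominated convergence.

\smallskip\noindent{\bf Step 2. The echoes.}
Now let $\xi=(k,kt)$ with $k\ne0$, and put $u=|k|(t-s)$. We have
$|\ell|\le|k|\,n$, because $|\ell|\le[\xi_1]$ and
$|\ell|\le|k|+|k-\ell|\le|k|\,[\xi_2]$. We also have $[\xi]\ge|k|(1+t)$ and
$a(s)-a(t)\ge b(t-s)/\bigl(2(1+t)\sqrt{1+s}\bigr)$. Thus
\[
|\ell\cdot(kt-ks)|\le|k|\,n\,u,\qquad
(a(s)-a(t))[\xi]\ge\frac{bu}{2\sqrt{1+s}},\qquad
\frac{1+t}{1+s}\le1+u,
\]
and consequently
\begin{equation}\label{Itrace}
(1+t)^2I(t,k,kt)\le\int_0^t\sum_{\ell\ne0}\frac{(1+u)^3}{n^{p-1}}\,
e^{-bu/(2\sqrt{1+s})}\,|k|\,ds.
\end{equation}

The key point is the inequality
\begin{equation}\label{echo}
n\ge\min\{u,\ 1+s-u\}.
\end{equation}
Indeed $[\xi_1]\ge1+s$, and $\xi_2=\bigl(k-\ell,\ k(t-s)+(k-\ell)s\bigr)$. So
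$[\xi_2]=1+u$ if $\ell=k$, while $[\xi_2]\ge1+s-u$ if $\ell\ne k$.

If $2u\le1+s$, then \eqref{echo} gives $u\le n$. If $2u>1+s$, then
$u/\sqrt{1+s}\ge\sqrt{u/2}$. In either case
\[
(1+u)^5\,e^{-bu/(2\sqrt{1+s})}\le C\,n^5.
\]
Insert this in \eqref{Itrace}, recall that $p-6=d+1$, and use \eqref{sum}:
\[
(1+t)^2I(t,k,kt)\le C\int_0^t\frac{|k|\,ds}{(1+|k|(t-s))^2}\le C.\qedhere
\]
\end{proof}

\section{Linear damping}\label{sec:linear}

The stability condition enters only here.

\begin{Prop}[Inversion of the linear part]\label{prop:lin}
For every $S\in X$, the equation $g=S+B(\Gamma g,g^0)$ has a unique solution
$g=TS$ in $X$, and $\|TS\|_X\le C\|S\|_X$.
\end{Prop}

We use the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin} in the following
form. The map $\psi\mapsto\int_0^\infty e^{2\pi zu}\psi(u)\,du$ is an isometry
from $L^2(\R_+,e^{4\pi\nu u}du)$ onto the space of functions $H$ holomorphic in
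$\{\Re z<\nu\}$ for which the norm
$\sup_{x<\nu}\|H(x+i\,\cdot)\|_{L^2(\R)}$ is finite.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Only $\ell=k$ contributes to $B(\phi,g^0)$. So $g$ solves the equation if and
only if $g=S+B(\phi,g^0)$, where $\phi=\Gamma g$ solves the Volterra equations
\begin{equation}\label{volterra}
\phi(t,k)=\Gamma S(t,k)+\int_0^{|k|t}K_k(u)\,
\phi\Bigl(t-\frac u{|k|},k\Bigr)\,du,\qquad k\ne0.
\end{equation}
These have at most one continuous solution, by Gronwall's lemma. In view of
Proposition \ref{prop:bil} and \eqref{data}, it is enough to find a solution
with $\|\phi\|_Z\le C\|\Gamma S\|_Z$.

Let $\nu=\lambda-b/(4\pi)$. By \eqref{f0}, $\|e^{2\pi\nu u}K_k\|_{L^2}\le C$. By
{\bf (L)}, the function $\cL/(1-\cL)$ is holomorphic for $\Re z<\nu$ and bounded
in modulus by $|\cL|/\kappa$. It is therefore the transform of a function $R_k$
on $\R_+$ with $\|e^{2\pi\nu u}R_k\|_{L^2}\le C$. Comparing transforms gives
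$R_k=K_k+K_k*R_k$, so \eqref{volterra} is solved by
\[
\phi(t,k)=\Gamma S(t,k)+\int_0^{|k|t}R_k(u)\,
\Gamma S\Bigl(t-\frac u{|k|},k\Bigr)\,du.
\]
For $s=t-u/|k|$ we have $[(k,kt)]=[(k,ks)]+u$ and $a(t)\le a(s)\le b$, whence
\[
\frac{(1+t)^2\,w_t(k,kt)}{(1+s)^2\,w_s(k,ks)}
\le(1+u)^{p+2}e^{(2\pi\lambda_1+b)u}
\le(1+u)^{p+2}e^{-bu/2}\,e^{2\pi\nu u}.
\]
By the Cauchy--Schwarz inequality, the integral of $|R_k|$ against the
right-hand side is at most $C$. Thus $\|\phi\|_Z\le C\|\Gamma S\|_Z$.
\end{proof}

\section{Global in time iteration}\label{sec:iter}

\begin{Prop}[The fixed point]\label{prop:fix}
There is $\varepsilon>0$ such that, if $\delta\le\varepsilon$, equation
\eqref{eq} has a solution with $\|g\|_X\le C\delta$. If $(f_i',W')$ satisfies
the same assumptions with the same constants, the corresponding solution $g'$
satisfies
\begin{equation}\label{lip}
\|g-g'\|_X\le C\Bigl(\|f_i-f_i'\|_{\lambda,\mu}
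+\sup_{k\ne0}|\hat W(k)-\hat W'(k)|\Bigr).
\end{equation}
For data $f_i=f^0+\zeta h$, the solution $g\in X$ is analytic in $\zeta$ near
$0$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:fix}]
Equation \eqref{eq} is equivalent to
\[
g=\Phi(g):=Tg_i+Q(g,g),\qquad Q(g,h):=TB(\Gamma g,h).
\]
By \eqref{data} and Propositions \ref{prop:bil} and \ref{prop:lin}, there is
$C_1$ such that
\[
\|Tg_i\|_X\le C_1\delta,\qquad\|Q(g,h)\|_X\le C_1\|g\|_X\|h\|_X.
\]
Take $\varepsilon=1/(8C_1^2)$. Then $\Phi$ maps the closed ball of radius
$1/(4C_1)$ into itself, and is $(1/2)$-Lipschitz there. Its fixed point
satisfies $\|g\|_X\le C_1\delta+\|g\|_X/4$, so $\|g\|_X\le2C_1\delta$.

Next, let $B'$ be the operator \eqref{B} associated with $W'$. Subtracting the
two equations gives
\[
g-g'=T\bigl(g_i-g_i'+(B-B')(\Gamma g',g^0+g')\bigr)+Q(g,g)-Q(g',g').
\]
The last difference has norm at most $\|g-g'\|_X/2$, and \eqref{lip} follows
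from Proposition \ref{prop:bil} applied to $W-W'$.

Finally, the iterates $\Phi^j(0)$ are polynomials in $\zeta$ which converge
uniformly on a complex disc.
\end{proof}

\section{Convergence in large time}\label{sec:conv}

We now deduce Theorem \ref{thm}. Proposition \ref{prop:fix} implies
\begin{equation}\label{gbound}
|g(t,k,\eta)|\le C\delta\,e^{-2\pi(\lambda_1|\eta|+\mu'|k|)}.
\end{equation}

\subsection{The solution}

Equation \eqref{eq} and the norm are invariant under
$g(t,\xi)\mapsto\overline{g(t,-\xi)}$, hence so is the fixed point. By
\eqref{eq}, \eqref{product} and \eqref{sum}, $\pa_tg$ is continuous and bounded
by $C[\xi]/w_t(\xi)$. We may therefore define $f(t,x+vt,v)$ as the inverse
Fourier transform of $g^0+g(t)$. The function $f$ is real and $C^1$. By
\eqref{eq} it solves
\[
\pa_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad f(0)=f_i,\qquad
\hat F(t,k):=-2i\pi k\,\hat W(k)\,g(t,k,kt).
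\]
This field is continuous, and smooth in $x$ with bounded derivatives. So $f$ is
the transport of $f_i\in L^1$ by a measure-preserving flow. In particular $f(t)$
is integrable, its mass is constant, and it is nonnegative if $f_i$ is. The
identity $\tilde f(t,k,\eta-kt)=(g^0+g)(t,k,\eta)$ then holds everywhere, since
both sides are continuous. It gives $\hat\rho(t,k)=g(t,k,kt)$ for $k\ne0$. Hence
$F=-\nabla W*\rho$, and $f$ is a classical solution. Uniqueness is proved in the
Appendix.

\subsection{Damping}

Estimate \eqref{orb} is contained in \eqref{gbound}. For $k\ne0$,
\[
|\tilde f(t,k,\eta)|=|g(t,k,\eta+kt)|
\le C\delta\,e^{-2\pi\mu'|k|}\,e^{2\pi\lambda_1|\eta|}\,e^{-2\pi\lambda_1t}.
\]
This proves \eqref{weak} for $k\ne0$. Taking $\eta=0$ and summing over $k$
proves \eqref{force}.

For the zero mode, \eqref{eq} gives
\[
\pa_tg(t,0,\eta)=-4\pi^2\sum_{\ell\ne0}\hat W(\ell)\,(\ell\cdot\eta)\,
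g(t,\ell,\ell t)\,g(t,-\ell,\eta-\ell t).
\]
Fix $\lambda_2\in(\lambda',\lambda_1)$. For $\ell\ne0$ we have
$\lambda_1(|\ell|t+|\eta-\ell t|)\ge\lambda_2t+(\lambda_1-\lambda_2)|\eta|$, so
\eqref{gbound} yields
\[
|\pa_tg(t,0,\eta)|\le C\delta^2\,e^{-2\pi\lambda_2t}\,
|\eta|\,e^{-2\pi(\lambda_1-\lambda_2)|\eta|}.
\]
Thus $g(t,0,\eta)$ has a limit $g_\infty(\eta)$, and we define $f_{+\infty}$ by
$\tilde f_{+\infty}=\tilde f^0+g_\infty$. Integrating the last bound from $t$ to
$\infty$ gives \eqref{weak} for $k=0$. Integrating it also in $\eta$ gives
\begin{equation}\label{Cq}
\|\av f(t)-f_{+\infty}\|_{C^q_0}=O\bigl(e^{-2\pi\lambda_2t}\bigr)
\qquad\text{for all }q\in\N,
\end{equation}
which contains \eqref{average} for $\sigma=0$. Letting $t\to\infty$ in
\eqref{gbound} gives \eqref{limit}. In the same way, \eqref{lip} shows that
$f_{+\infty}$ is a Lipschitz function of $(f_i,W)$ for the norm
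$\|\cdot\|_{\lambda',\mu'}$.

\subsection{Velocity weights}

The Gagliardo--Nirenberg inequality \cite{GN} has the following consequence. For
$r\in\N$ and $\theta\in(0,1)$ there are $q$ and $C$ such that, on every unit
cube $U$,
\begin{equation}\label{GN}
\|\psi\|_{C^r(U)}\le C\,\|\psi\|_{L^1(U)}^\theta\,\|\psi\|_{C^q(U)}^{1-\theta}.
\end{equation}

Assume that $f^0$ has finite moments of all orders. By \eqref{small}, so does
$f_i$. Since $\int_0^\infty\|F(t)\|_{L^\infty}dt<\infty$, velocities change by a
bounded amount along characteristics. So each moment of $|f(t)|$ is bounded in
time, and by Fatou's lemma $f_{+\infty}$ has finite moments. Hence
$\psi=\av f(t)-f_{+\infty}$ satisfies $\|\psi\|_{L^1(U)}\le C_N(1+|v|)^{-N}$ for
every $N$, uniformly in $t$, where $U$ is the unit cube centered at $v$. Now
apply \eqref{GN} and \eqref{Cq} with $\theta=1-\lambda'/\lambda_2$ and
$N=\sigma/\theta$. This gives \eqref{average}, and together with the Appendix it
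completes the proof of Theorem \ref{thm}.\qed

\section{Counterexamples}\label{sec:cex}

Here we justify the two amendments of Subsection \ref{sub:comments}. We take
$L=1$ and write $G(y)=e^{-\pi y^2}$.

\subsection{Growing modes}

\begin{Prop}\label{prop:cex1}
If $\cL(z_0,k)=1$ for some $k\ne0$ and $\Re z_0<0$, then \eqref{orb} cannot hold
for all small data. Such a root may exist even though $|1-\cL|\ge\kappa>0$ on a
strip $0\le\Re z<\lambda$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:cex1}]
Let $f_i=f^0+\zeta h$, where $h=\cos(2\pi k\cdot x)\,e^{-\pi|v-v_0|^2}$ and
$v_0=(\Im z_0)\,k/|k|$. Then $e^{2\pi z_0|k|t}\,\tilde h(k,kt)>0$ for all $t$.
Suppose that \eqref{orb} holds for all small $\zeta$. By \eqref{eq}, the bounded
function $\hat\rho(\cdot,k)$ solves \eqref{volterra} with source
$\zeta\tilde h(k,kt)+O(\zeta^2t^2)$. Multiply by $e^{2\pi z_0|k|t}$ and
integrate over $t>0$. The terms containing $\hat\rho$ cancel, because
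$\cL(z_0,k)=1$. What remains is $0=c\zeta+O(\zeta^2)$ with $c>0$, a
contradiction.

For an example, take $d=1$, $f^0=G$ and $W=-2\cos(2\pi x)$. Then $\cL(z,k)=0$
for $|k|\ne1$, and $\cL(z,\pm1)=4\pi^2\int_0^\infty e^{2\pi zu}u\,G(u)\,du$. We
have $\cL(0,\pm1)=2\pi$ and $\Im\cL(iy,\pm1)=2\pi^2y\,G(y)$, so $\cL\ne1$ on the
imaginary axis. Since $\cL\to0$ as $|\Im z|\to\infty$, uniformly for
$0\le\Re z\le1$, the function $|1-\cL|$ is bounded below on a thin strip. But on
the negative real axis $\cL(\cdot,\pm1)$ goes from $2\pi$ to $0$, and so takes
the value $1$.
\end{proof}

\subsection{Heavy tails}

\begin{Prop}\label{prop:cex2}
There are $f^0$ and $W$ satisfying \eqref{f0}, {\bf (L)} and \eqref{W}, and data
with arbitrarily small $\delta$, such that
$\|\av f(t)-f_{+\infty}\|_{C^0_3}=\infty$ for arbitrarily large $t$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:cex2}]
Let $d=2$, $P(y)=1/(1+y^2)$, and
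\[
f^0=G(v_1)P(v_2),\qquad W=\alpha\cos(2\pi x_1),\qquad
f_i=f^0+\zeta\cos(2\pi x_1)\,G(v_1)G(v_2).
\]
Condition \eqref{f0} holds with $\lambda=1/2$. For small $\alpha>0$ we have
$|\cL|\le1/2$, so {\bf (L)} holds too. The force points along the first axis and
depends only on $(t,x_1)$. Hence
\[
f=A(t,x_1,v_1)\,P(v_2)+A'(t,x_1,v_1)\,G(v_2),
\]
where $A$ and $A'$ are transported by the one-dimensional flow and
$A(0)=G(v_1)$. As $P$ decays only like $v_2^{-2}$, the norm
$\|\av f(t)-\av f(t')\|_{C^0_3}$ is infinite whenever $\av A(t)\ne\av A(t')$. It
is therefore enough to find small $\zeta$ for which $\av A$ is not eventually
constant in time.

The function $A$ is a fixed linear combination of the values of $f$ at $v_2=0$
and $v_2=1$. By Proposition \ref{prop:fix} it is analytic in $\zeta$. Write
$A=G+\zeta A_1+\zeta^2A_2+\cdots$, write $\zeta E+O(\zeta^2)$ for the force, and
abbreviate $(x_1,v_1)$ to $(x,v)$. Identifying powers of $\zeta$ gives
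\[
\pa_t\av{A_2}=-\pa_v\av{EA_1}
=\pa_v\Bigl(G'(v)\int_0^t\bigl\langle E(t,x)\,E(s,x-v(t-s))\bigr\rangle\,ds\Bigr).
\]
The field $E$ has only the modes $\pm1$. They solve Volterra equations whose
kernels and sources are entire in $t$, so they are entire by the Neumann series.
Thus $t\mapsto\av{A_2}(t,0)$ is analytic. It is not constant, since its second
derivative at $t=0$ is $G''(0)\av{E(0)^2}\ne0$.

For each integer $j$ we can therefore choose $t_j,t_j'\ge j$ with
$\av{A_2}(t_j,0)\ne\av{A_2}(t_j',0)$. Then $\av A(t_j,0)-\av A(t_j',0)$ is a
nonzero analytic function of $\zeta$. Any small real $\zeta$ outside the
countable union of the zero sets of these functions has the required property.
\end{proof}

\appendix
\section{Uniqueness of classical solutions}

Let $f$ be the solution constructed above, and let $f_*$ be another classical
solution on $[0,t_0]$ with datum $f_i$ and force $F_*$. Constants may now depend
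on $t_0$ and on the two solutions.

We first choose a weight. There is a summable family of positive numbers
$(c_j)_{j\in\Z^d}$ such that $|f_i|+|\nabla f_i|\le c_j$ for $v\in j+[0,1]^d$.
For $f^0$ this follows from \eqref{f0} and Sobolev's inequality on each cube.
For $f_i-f^0$ it follows from \eqref{GN}: by \eqref{small}, all derivatives of
this function are bounded, and its $L^1$ norms on unit cubes decay
exponentially. The function
\[
m(v)=\sum_jc_j\,e^{-\sqrt{1+|v-j|^2}}
\]
is then positive and integrable, with $|\nabla m|\le m$ and
$|f_i|+|\nabla f_i|\le Cm$.

Since $F_*$ is continuous and bounded, a characteristic of $F_*$ passes through
every point. Along it $f_*$ is constant and the velocity changes by a bounded
amount. Hence $|f_*|\le Cm$. The flow of $F$ has in addition bounded first
derivatives on $[0,t_0]$, so $|f|+|\nabla_vf|\le Cm$.

The difference $D=f_*-f$ satisfies
\[
\pa_tD+v\cdot\nabla_xD+F_*\cdot\nabla_vD=-(F_*-F)\cdot\nabla_vf.
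\]
Let $\mathcal E(t)=\iint D^2/m\,dx\,dv$, which is bounded. By \eqref{W} and the
Cauchy--Schwarz inequality,
\[
\|F_*-F\|_{L^2}\le C\,\Bigl\|\int|D|\,dv\Bigr\|_{L^2}\le C\,\mathcal E^{1/2}.
\]
Multiply the equation by $2D/m$ and integrate. The integration by parts is
justified by a cutoff in $v$, since $D^2/m\le Cm$. We obtain
\[
\mathcal E(t)\le C\int_0^t\Bigl(\mathcal E+\iint|D|\,|F_*-F|\,dx\,dv\Bigr)ds
\le C\int_0^t\mathcal E\,ds.
\]
By Gronwall's lemma, $f_*=f$.

\end{document}
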